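\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ray}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Existence of optimal sets for the eigenvalues of the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every lower semicontinuous, nondecreasing function of the first $k$ variational Dirichlet eigenvalues of the $p$-Laplacian attains its minimum among the $p$-quasi-open subsets of $\R^N$ of unit measure. A minimizer can be chosen bounded and of finite perimeter. In the whole space this was known for $p=2$, by the theorems of Bucur and of Mazzoleni and Pratelli. The proof adapts the anti-concentration method of \cite{MMR} to families of functions which solve no equation. We also obtain the universal bound $\lambda_k\le Ck^{p/N}\lambda_1$.
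\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$ and $1<p<\infty$. For a set $\Om\subset\R^N$ of finite measure, consider the minimax values
\begin{equation}\label{eq:lambda}
\lambda_k(\Om):=\inf_{A\in\Gamma_k(\Om)}\max_{u\in A}\Ray(u),
\qquad
\Ray(u):=\frac{\int|\nabla u|^p\,dx}{\int|u|^p\,dx},
\end{equation}
where $\Gamma_k(\Om)$ is the family of compact symmetric subsets of $W^{1,p}_0(\Om)\setminus\{0\}$ with Krasnoselskii genus at least $k$. These are the \emph{variational eigenvalues} of the Dirichlet problem $-\Delta_pu=\lambda|u|^{p-2}u$. For $p=2$ they are the usual eigenvalues of the Laplacian. We study the shape optimization problem
\begin{equation}\label{eq:main}
\min\Big\{F\big(\lambda_1(\Om),\dots,\lambda_k(\Om)\big)\,:\,\Om\subset\R^N\ \text{$p$-quasi-open},\ |\Om|=1\Big\},
\end{equation}
whose model case is $F=\lambda_k$. Quasi-open sets form the customary class for such problems. If $F$ is continuous and nondecreasing, the infimum is the same as among open sets, and for $p>N$ the two classes coincide.

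For $p=2$, Buttazzo and Dal Maso \cite{BDM} proved existence when the competitors are confined to a bounded box. Removing the box took almost twenty years, since a minimizing sequence may split or grow long tentacles. Bucur \cite{Bu} showed that $\lambda_k$ has a minimizer in $\R^N$, and that minimizers are bounded and have finite perimeter. Independently, Mazzoleni and Pratelli \cite{MP} obtained bounded minimizers for all lower semicontinuous nondecreasing $F$. The two approaches were combined in \cite{BM}, and the regularity of optimal sets was studied in \cite{KL}. For the first eigenvalue of linear operators of higher order, see \cite{Le,DHN}.

Much less is known for $p\ne2$. The ball minimizes $\lambda_1$, and two equal balls minimize $\lambda_2$, see \cite{BF}. Inside a box, existence was proved by Fusco, Mukherjee and Zhang \cite{FMZ} for the first two eigenvalues, and by Degiovanni and Mazzoleni \cite{DMaz} for higher ones. To our knowledge, existence in the whole space has remained open for $\lambda_k$ with $k\ge3$. The linear proofs rely on the fact that $\lambda_k$ is computed on the span of $k$ eigenfunctions, each of which can be estimated through its equation. For $p\neq2$ there is no such description.

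Our main result solves \eqref{eq:main} for all $p$, $N$ and $k$.

\begin{theorem}\label{thm:main}
Let $F:(0,\infty)^k\to\R$ be lower semicontinuous and nondecreasing in each variable. Then \eqref{eq:main} has a solution whose diameter and perimeter are bounded by a constant depending only on $N$, $p$ and $k$.

If $F$ increases strictly whenever all its variables do, as is the case for $F=\lambda_k$, then every solution has finite perimeter and is bounded up to a null set.
\end{theorem}

The proof builds on the method which Mazzoleni, Moraschi and Ruffini \cite{MMR} devised, starting from ideas of Lu and Otto \cite{LO}, to prove nonexistence for a Hartree energy with constraints on both mass and support. We recall its main points.
\begin{itemize}
\item[-] The state function is cut in a way that does not enlarge its support. A layer is discarded, and the lost mass is restored by renormalization.
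\item[-] The energy in the layer is bounded by a Caccioppoli inequality, which comes from the Euler--Lagrange equation.
\item[-] The comparison of loss and gain yields a discrete differential inequality.
\item[-] A cut is useless if the function concentrates in its layer. One therefore tries several cuts, arranged so that concentration cannot occur for all of them.
\end{itemize}
Two obstacles appear in our problem. The elements of an almost optimal family $A\in\Gamma_k(\Om)$ are arbitrary Sobolev functions, so no Caccioppoli inequality is available. Moreover, the whole family has to be cut by one odd continuous map, or else its genus may drop, and each layer may be bad for some of its elements. We proceed as follows.
\begin{itemize}
\item[-] As in the proof of \cite[Theorem 1.2]{MMR}, we divide a grid into cubes which are mostly filled by $\Om$ and cubes which are mostly empty. We cut along level sets of the distance from the filled ones.
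\item[-] We replace the equation by an alternative. For any function, either a given cut costs nothing, or a Caccioppoli-type inequality holds across its layer. By hole filling \cite{Wi}, among $n$ consecutive cuts there is one whose cost is exponentially small in $n$.
\item[-] The good cut depends on the function. We measure the cost by a quantity which is \emph{convex in the cut-off}. The good cut-offs can then be averaged with weights depending continuously on the function, and this produces the odd map.
\item[-] Comparing this cost with the volume saved, we get a discrete ODE for the volume of the tail of $\Om$. Unless $\Om$ can be strictly improved, an iteration of De Giorgi type shows that the tail ends at a controlled distance.
\end{itemize}

\begin{remark}
We use only the properties (I1)--(I3) of the genus listed in Section \ref{sec:existence}. The results therefore hold also for the eigenvalues defined by the cohomological index of Fadell and Rabinowitz \cite{FR}. For $p\le N$ we make no claim that the optimal sets are open.
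\end{remark}

A general $F$ need not control $\lambda_k$ along a minimizing sequence. The missing bound is supplied by our second result.

\begin{theorem}\label{thm:ratio}
There is $C_0=C_0(N,p)\ge1$ such that, for every $p$-quasi-open set $\Om$ with $0<|\Om|<\infty$ and every $k\ge1$,
\[
\lambda_k(\Om)\le C_0\,k^{p/N}\lambda_1(\Om).
\]
\end{theorem}

The exponent is optimal, by the Weyl-type bounds of \cite{Fr}. For $p=2$ the inequality is due to Cheng and Yang \cite{CY}; see also \cite[Theorem B]{MP}. Its proof is again a matter of anti-concentration. The first eigenfunction is bounded, so its mass is spread over many small cubes, and most of the mass lies in cubes where cutting is cheap. This gives many test functions with disjoint supports, in the spirit of \cite{Ko}.

\subsection{Organization of the paper}
Section \ref{sec:existence} contains the proof of Theorem \ref{thm:main}, whose core is the dichotomy in Theorem \ref{thm:dich}. Theorem \ref{thm:ratio} is proved, independently, in Section \ref{sec:ratio}. Appendix \ref{app:bounds} collects two $L^\infty$ estimates, and Appendix \ref{app:poinc} a Poincar\'e inequality.

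\section{Proof of Theorem \ref{thm:main}}\label{sec:existence}

Unless otherwise stated, $C$ and $c$ denote positive constants depending only on $N$ and $p$. We write $\|\cdot\|_q$ for the norm of $L^q(\R^N)$.

A set $\Om$ is $p$-quasi-open if there are open sets $O$ of arbitrarily small $p$-capacity such that $\Om\cup O$ is open. We call it \emph{admissible} if in addition $0<|\Om|<\infty$. Sobolev functions are identified with their quasi-continuous representatives, and $W^{1,p}_0(\Om)$ consists of those $u\in W^{1,p}(\R^N)$ which vanish quasi-everywhere outside $\Om$. We use the following standard facts (see \cite{FMZ,DMaz} and the references there).
\begin{itemize}
\item[-] The sets $\{u>t\}$ and $\{u\ne0\}$ are quasi-open, and so are countable unions and finite intersections of quasi-open sets.
\item[-] For $\Om$ admissible, $W^{1,p}_0(\Om)$ is a nontrivial closed subspace and a sublattice of $W^{1,p}(\R^N)$.
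\item[-] If $u\in W^{1,p}_0(\Om)$ and $\eta$ is a bounded Lipschitz function vanishing outside an open set $U$, then $\eta u\in W^{1,p}_0(\Om\cap U)$.
\end{itemize}
Set $\chi=N/(N-1)$. The Sobolev inequality applied to $|u|^p\in W^{1,1}(\R^N)$, followed by H\"older's inequality, gives
\begin{equation}\label{eq:sob}
\|u\|_{\chi p}^p\le C\|u\|_p^{p-1}\|\nabla u\|_p,
\qquad
\|u\|_p\le C|\{u\neq0\}|^{1/N}\|\nabla u\|_p .
\end{equation}

The genus $\gamma(A)$ of a compact symmetric set $A$, contained in a Banach space and not containing $0$, has the following properties.
\begin{itemize}
\item[(I1)] If there is an odd continuous map from $A$ to $A'$, then $\gamma(A)\le\gamma(A')$.
\item[(I2)] $A$ has a neighbourhood all of whose compact symmetric subsets have genus at most $\gamma(A)$.
\item[(I3)] The unit sphere of a $k$-dimensional space has genus $k$.
\end{itemize}
In particular $\lambda_1(\Om)=\inf\Ray\ge c|\Om|^{-p/N}$. Since $\lambda_i(t\Om)=t^{-p}\lambda_i(\Om)$, the quantities
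\[
J_i(\Om):=|\Om|^{p/N}\lambda_i(\Om)
\]
are scale invariant. We say that an admissible set $\Om$ is \emph{$k$-efficient} if there is no admissible $\omega$ with $J_i(\omega)<J_i(\Om)$ for all $i\le k$.

For $\Om$ admissible and $f\in L^p(\Om)$, let $Sf$ be the unique $v\in W^{1,p}_0(\Om)$ such that
\begin{equation}\label{eq:S}
\int|\nabla v|^{p-2}\nabla v\cdot\nabla\varphi\,dx=\int|f|^{p-2}f\varphi\,dx
\qquad\text{for all }\varphi\in W^{1,p}_0(\Om).
\end{equation}
The map $S$ is odd and $1$-homogeneous. By uniform convexity it is continuous from $L^p(\Om)$ to $W^{1,p}_0(\Om)$. Testing with $(Sf-Sg)_+$ shows that $f\le g$ implies $Sf\le Sg$. The next lemma is the usual monotonicity of inverse iteration, compare \cite{HL}.

\begin{lemma}\label{le:S}
If $0\ne f\in W^{1,p}_0(\Om)$, then $\|Sf\|_p\ge\Ray(f)^{-1/(p-1)}\|f\|_p$ and $\Ray(Sf)\le\Ray(f)$.
\end{lemma}
\begin{proof}
Let $\|f\|_p=1$ and $v=Sf$. Testing \eqref{eq:S} with $f$ and with $v$ gives
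\[
1\le\|\nabla v\|_p^{p-1}\Ray(f)^{1/p},\qquad \|\nabla v\|_p^p\le\|v\|_p .
\]
Hence $\|v\|_p\ge\Ray(f)^{-1/(p-1)}$ and $\Ray(v)\le\|v\|_p^{1-p}\le\Ray(f)$.
\end{proof}

Compactness inside a box is essentially known \cite{DMar,DMaz}. We include a short proof of the form we need.

\begin{proposition}\label{prop:box}
Let $\Om_n$ be admissible sets of unit measure contained in a fixed cube, and assume that $\lambda_i(\Om_n)\to\mu_i<\infty$ for $i\le k$. Then there is an admissible $\Om$ with $|\Om|=1$ and $\lambda_i(\Om)\le\mu_i$ for $i\le k$.
\end{proposition}
\begin{proof}
Choose $A^i_n\in\Gamma_i(\Om_n)$ with $\max_{A_n^i}\Ray\le\lambda_i(\Om_n)+1/n$. By (I1) we may assume that $A^i_n$ lies in the unit sphere of $L^p$, and its genus as a subset of $L^p$ is at least $i$. By Rellich's theorem all these sets lie in one compact subset of $L^p(\R^N)$. Along a subsequence, $A^i_n$ therefore converges in the Hausdorff distance of $L^p$ to a compact symmetric subset $A^i$ of the unit sphere. By (I2), $A^i$ has genus at least $i$ in $L^p$. By lower semicontinuity, $A^i\subset W^{1,p}(\R^N)$ and $\Ray\le\mu_i$ on $A^i$.

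Let $(u_j)$ be a sequence in $\bigcup_iA^i$ which is dense for the $W^{1,p}$ norm, and set $\omega=\bigcup_j\{u_j\neq0\}$. Then $\omega$ is quasi-open and $A^i\subset W^{1,p}_0(\omega)$. Each $u_j$ is the $L^p$ limit of functions vanishing a.e.\ outside $\Om_n$. After a diagonal extraction all these limits hold a.e., so Fatou's lemma gives $|\omega|\le1$.

By (I1) and Lemma \ref{le:S}, applied in $\omega$, we have $S(A^i)\in\Gamma_i(\omega)$ and $\Ray\le\mu_i$ on $S(A^i)$. Thus $\lambda_i(\omega)\le\mu_i$, and we take $\Om=|\omega|^{-1/N}\omega$.
\end{proof}

We come to the main construction. By a \emph{cube of the grid of side $\ell$} we mean a set $\ell(z+[0,1]^N)$ with $z\in\Z^N$. Let $C_P$ be the constant of Lemma \ref{le:poinc}, and fix $\ell_0=\ell_0(N,p)\in(0,1]$ such that
\begin{equation}\label{eq:l0}
C_P\,\ell_0^p\le\frac1{2p}.
\end{equation}
Given an admissible $\Om$, we call a cube $Q$ of side $\ell$ \emph{filled} if $|\Om\cap Q|>\ell^N/2$. Let $G$ be the union of the finitely many filled cubes of the grid of side $\ell_0$. If $G$ is empty, summing Lemma \ref{le:poinc} over the grid gives $\lambda_1(\Om)\ge2p$. So $G\ne\emptyset$ when $\lambda_1(\Om)<1$, and we may define
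\[
d(x):=\operatorname{dist}(x,G),\qquad \Om_r:=\Om\cap\{d<r\},\qquad V(r):=|\Om\setminus\Om_r|\qquad(r>0).
\]
Each $\Om_r$ contains $\Om\cap G$, hence it is admissible.

\begin{theorem}\label{thm:dich}
Let $\Om$ be admissible, with $\lambda_k(\Om)<1$ and $|\Om|=m$. There is a positive number $\rho\le C\log(2+m)$ such that at least one of the following holds:
\begin{itemize}
\item[i)] for some $r\in(0,\rho]$ we have $J_i(\Om_r)<J_i(\Om)$ for all $i\le k$;
\item[ii)] $V(\rho)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
We say that a pair $(a,\ell)$, with $a\ge0$ and $0<\ell\le\ell_0$, is \emph{sparse} if no filled cube of the grid of side $\ell$ is contained in $\{d>a\}$. The pair $(0,\ell_0)$ is sparse by the definition of $G$. For $a>0$, the pair $(a,\ell)$ is sparse as soon as $V(a)\le\ell^N/2$.

In Steps 1--3 we fix a sparse pair $(a,\ell)$ and set
\[
h:=2\sqrt N\,\ell,\qquad r_j:=a+3jh\quad(j\ge0).
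\]
Let $\eta_j$ be the function of $d$ which equals $1$ on $\{d\le r_j+h\}$, vanishes on $\{d\ge r_j+2h\}$ and is affine in between. For $u\in W^{1,p}_0(\Om)$ and a Lipschitz function $\eta$ with values in $[0,1]$, we define the \emph{cost}
\begin{equation}\label{eq:cost}
\mathcal C(\eta,u):=\int|\nabla(\eta u)|^p\,dx+p\int(1-\eta)|u|^p\,dx-\int|\nabla u|^p\,dx .
\end{equation}
It is convex in $\eta$, and it is even and continuous in $u$.

\medskip
{\bf Step 1: No function concentrates in all the layers.}
We claim that there are $K>1$ and $\theta\in(0,1)$, depending only on $N$ and $p$, such that
\begin{equation}\label{eq:min}
\min_{0\le j\le n}\mathcal C(\eta_j,u)\le K\theta^n\|\nabla u\|_p^p
\qquad\text{for all }u\in W^{1,p}_0(\Om)\text{ and }n\ge0 .
\end{equation}
Set
\[
E_j:=\int_{\{d>r_j\}}|\nabla u|^p\,dx,\qquad \Sigma_j:=\{r_j+h<d<r_j+2h\}.
\]
The cubes of the grid of side $\ell$ have diameter less than $h$. Those which meet $\Sigma_j$ lie in $\{r_j<d<r_{j+1}\}$, and those which meet $\{d\ge r_j+h\}$ lie in $\{d>r_j\}$. None of them is filled. Summing Lemma \ref{le:poinc} over these two families and using \eqref{eq:l0}, we get
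\begin{equation}\label{eq:P}
\int_{\Sigma_j}|u|^p\,dx\le C_P\ell^p(E_j-E_{j+1}),
\qquad
p\int_{\{d\ge r_j+h\}}|u|^p\,dx\le\frac12E_j .
\end{equation}
Since $|\nabla\eta_j|\le1/h\le1/\ell$,
\begin{align*}
\int|\nabla(\eta_ju)|^p\,dx
&\le\int_{\{d\le r_j+h\}}|\nabla u|^p\,dx+2^{p-1}\int_{\Sigma_j}\big(|\nabla u|^p+\ell^{-p}|u|^p\big)\,dx\\
&\le\|\nabla u\|_p^p-E_{j+1}+2^{p-1}(1+C_P)(E_j-E_{j+1}).
\end{align*}
With $K:=1+2^{p-1}(1+C_P)$, the second inequality in \eqref{eq:P} now gives
\begin{equation}\label{eq:alt}
\mathcal C(\eta_j,u)\le K(E_j-E_{j+1})-\frac12E_j .
\end{equation}
Thus either $\mathcal C(\eta_j,u)\le0$, or $u$ satisfies the Caccioppoli-type inequality $E_j\le2K(E_j-E_{j+1})$. The latter reads $E_{j+1}\le\theta E_j$, with $\theta:=1-1/(2K)$.

If the first case occurs for some $j<n$, then \eqref{eq:min} holds. Otherwise $E_n\le\theta^n\|\nabla u\|_p^p$, and \eqref{eq:min} follows from \eqref{eq:alt} with $j=n$.

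\medskip
{\bf Step 2: An odd continuous cut.}
Fix $n\ge0$ and let $\eps:=2K\theta^n$. For $u\in W^{1,p}_0(\Om)\setminus\{0\}$ define
\[
s_j(u):=\big(\eps\|\nabla u\|_p^p-\mathcal C(\eta_j,u)\big)_+,
\qquad
\eta_u:=\frac{\sum_{j=0}^ns_j(u)\,\eta_j}{\sum_{j=0}^ns_j(u)},
\qquad
Tu:=\eta_u\,u .
\]
The denominator is positive by \eqref{eq:min}. The weights $s_j$ are even and continuous, so $T$ is an odd continuous map into $W^{1,p}_0(\Om_{r_{n+1}})$. Only cut-offs of cost less than $\eps\|\nabla u\|_p^p$ receive a positive weight. By convexity,
\begin{equation}\label{eq:conv}
\mathcal C(\eta_u,u)\le\eps\|\nabla u\|_p^p .
\end{equation}

Assume now that $\Ray(u)\le1$, and let $D:=p\int(1-\eta_u)|u|^p\,dx$. As $\eta_u=1$ on $\{d\le r_0+h\}$, \eqref{eq:P} gives $D\le\frac12\|\nabla u\|_p^p\le\frac12\|u\|_p^p$. From $\eta_u^p\ge1-p(1-\eta_u)$ we obtain
\[
\|Tu\|_p^p\ge\|u\|_p^p-D\ge\frac12\|u\|_p^p .
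\]
In particular $Tu\ne0$. By \eqref{eq:conv}, and again because $\Ray(u)\le1$,
\begin{align*}
\|\nabla Tu\|_p^p&\le(1+\eps)\|\nabla u\|_p^p-D\\
&\le\Ray(u)\big(\|u\|_p^p-D\big)+\eps\,\Ray(u)\|u\|_p^p
\le(1+2\eps)\,\Ray(u)\,\|Tu\|_p^p .
\end{align*}

Let $i\le k$. Since $\lambda_i(\Om)<1$, the infimum in \eqref{eq:lambda} may be restricted to families $A$ on which $\Ray\le1$. For these, $T(A)\in\Gamma_i(\Om_{r_{n+1}})$ by (I1). Hence
\[
\lambda_i(\Om_{r_{n+1}})\le(1+4K\theta^n)\lambda_i(\Om).
\]
Given $L\ge3h=6\sqrt N\ell$, we take $n=\lfloor L/(3h)\rfloor-1$, so that $r_{n+1}\le a+L$. We conclude that, for constants $C_1,c_1>0$ depending only on $N$ and $p$,
\begin{equation}\label{eq:loss}
\lambda_i(\Om_{a+L})\le\big(1+C_1e^{-c_1L/\ell}\big)\lambda_i(\Om)
\qquad\text{for all }i\le k .
\end{equation}

\medskip
{\bf Step 3: A discrete ODE for $V$.}
Let $L\ge6\sqrt N\ell$. Since $|\Om_{a+L}|=m-V(a+L)$, inequality \eqref{eq:loss} implies
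\[
J_i(\Om_{a+L})\le\exp\Big(C_1e^{-c_1L/\ell}-\frac pN\,\frac{V(a+L)}m\Big)J_i(\Om)
\qquad\text{for all }i\le k.
\]
So either $r=a+L$ satisfies the inequalities in i), or
\begin{equation}\label{eq:ode}
V(a+L)\le C_2\,m\,e^{-c_1L/\ell},\qquad C_2:=\frac NpC_1 .
\end{equation}

\medskip
{\bf Step 4: Conclusion by iteration.}
Define $\ell_j:=2^{-j}\ell_0$, $a_0:=0$ and $a_{j+1}:=a_j+L_j$, where
\[
L_j:=\ell_j\max\Big\{6\sqrt N,\ \frac1{c_1}\log\frac{2C_2m}{\ell_{j+1}^N}\Big\}.
\]
Then $L_j\le C2^{-j}\big(j+\log(2+m)\big)$, and therefore $\rho:=\sum_jL_j\le C\log(2+m)$.

Suppose that i) fails. If $(a_j,\ell_j)$ is sparse, then \eqref{eq:ode} with $L=L_j$ gives $V(a_{j+1})\le\ell_{j+1}^N/2$, so $(a_{j+1},\ell_{j+1})$ is sparse as well. The pair $(a_0,\ell_0)$ is sparse. By induction, $V(\rho)\le V(a_j)\le\ell_j^N/2$ for every $j\ge1$, and ii) follows.
\end{proof}

The set left by the cut may consist of distant pieces. Moving them together gives a surgery result, which is the nonlinear counterpart of the main step of \cite{MP}.

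\begin{corollary}\label{cor:surgery}
Let $\Om$ be admissible, with $|\Om|=1$ and $\lambda_k(\Om)\le\Lambda$. There is an admissible $\widetilde\Om$ of unit measure, contained in a cube of side
\[
C\Lambda^{(N-1)/p}\log(2+\Lambda),
\]
such that $\lambda_i(\widetilde\Om)\le\lambda_i(\Om)$ for all $i\le k$. If $\Om$ is $k$-efficient, then $\Om$ itself is bounded up to a null set.
\end{corollary}
\begin{proof}
Dilate $\Om$ by the factor $(2\Lambda)^{1/p}$, so that $\lambda_k(\Om)\le1/2$ and $m=|\Om|=(2\Lambda)^{N/p}$, and apply Theorem \ref{thm:dich}. If $\Om$ is $k$-efficient, then ii) holds, which proves the last assertion.

In case i) set $\omega=\Om_r$. In case ii) set $\omega=\Om_{\rho+1}$. In this second case every $u\in W^{1,p}_0(\Om)$ coincides a.e.\ with $\min\{1,(\rho+1-d)_+\}u$, so $W^{1,p}_0(\omega)=W^{1,p}_0(\Om)$. In both cases
\[
J_i(\omega)\le J_i(\Om)\quad(i\le k),\qquad \Om\cap G\subset\omega\subset\{d<\rho+1\}.
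\]
The set $G$ consists of at most $2\ell_0^{-N}|\omega|$ cubes. Hence $\{d<\rho+2\}$ has finitely many connected components $U_j$, and the sum of their diameters is at most
\[
\delta:=2\ell_0^{-N}|\omega|\,(\sqrt N+2\rho+4).
\]
Choose vectors $y_j$ such that the sets $U_j+y_j$ are disjoint and lie in a cube of side $\delta$. Let $\omega':=\bigcup_j\big((\omega\cap U_j)+y_j\big)$.

The functions $\zeta_j:=\mathbf 1_{U_j}\min\{1,(\rho+2-d)_+\}$ are Lipschitz. The linear map $u\mapsto\sum_j(\zeta_ju)(\cdot-y_j)$ sends $W^{1,p}_0(\omega)$ into $W^{1,p}_0(\omega')$, and it preserves $\|u\|_p$ and $\|\nabla u\|_p$. Thus $|\omega'|=|\omega|$ and $\lambda_i(\omega')\le\lambda_i(\omega)$. The set $\widetilde\Om:=|\omega|^{-1/N}\omega'$ has the required eigenvalues, and it lies in a cube of side
\[
\delta|\omega|^{-1/N}\le Cm^{1-1/N}\log(2+m).\qedhere
\]
\end{proof}

To bound the perimeter we cut along level sets of the torsion function, as Bucur \cite{Bu} did in the linear case.

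\begin{proposition}\label{prop:per}
Let $\Om$ be $k$-efficient, with $|\Om|=1$ and $\lambda_k(\Om)\le\Lambda$. Then $P(\Om)\le C(N,p,\Lambda)$.
\end{proposition}
\begin{proof}
In this proof the constants may depend on $\Lambda$. Let $w:=S\mathbf 1_\Om\ge0$ and $\omega_t:=\Om\cap\{w>t\}$. Testing \eqref{eq:S} with $\min\{w,t\}$ gives
\begin{equation}\label{eq:tors}
\int_{\{w<t\}}|\nabla w|^p\,dx\le t\qquad(t>0).
\end{equation}

Fix $i\le k$, and let $A\in\Gamma_i(\Om)$ satisfy $\max_A\Ray\le2\Lambda$. With $n$ as in Lemma \ref{le:smooth}, set
\[
A':=\big\{S^{n+1}u/\|S^{n+1}u\|_p\,:\,u\in A\big\}.
\]
By (I1) and Lemma \ref{le:S}, $A'\in\Gamma_i(\Om)$ and $\max_{A'}\Ray\le\max_A\Ray$. For $u\in A$, the monotonicity of $S$ and Lemmas \ref{le:smooth} and \ref{le:S} give
\[
|S^{n+1}u|\le\|S^nu\|_\infty\,w\le C\|u\|_p\,w,
\qquad
\|S^{n+1}u\|_p\ge(2\Lambda)^{-\frac{n+1}{p-1}}\|u\|_p .
\]
So $|v|\le Mw$ for all $v\in A'$, with $M=M(N,p,\Lambda)$.

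Let $\phi:=2M(w-t)_+$ and $T_tv:=\max\{-\phi,\min\{v,\phi\}\}$. The map $T_t$ is odd and continuous, with values in $W^{1,p}_0(\omega_t)$. For $v\in A'$ we have $T_tv=v$ on $\{w\ge2t\}$, because $\phi\ge Mw$ there. Using \eqref{eq:tors} on the complement of this set,
\[
\|\nabla T_tv\|_p^p\le\Ray(v)+2(2M)^pt,\qquad\|T_tv\|_p^p\ge1-(2Mt)^p .
\]
Since $\Ray(v)\ge\lambda_1(\Om)\ge c$, there is $t_0=t_0(N,p,\Lambda)>0$ such that $T_tv\neq0$ and $\Ray(T_tv)\le(1+Ct)\Ray(v)$ for $t\le t_0$. Hence $\omega_t$ is admissible, and
\[
\lambda_i(\omega_t)\le(1+Ct)\lambda_i(\Om)\qquad\text{for all }i\le k\text{ and }t\le t_0 .
\]

As $\Om$ is $k$-efficient, $(1+Ct)|\omega_t|^{p/N}\ge1$, and so $|\Om\setminus\omega_t|\le Ct$. By the coarea formula, H\"older's inequality and \eqref{eq:tors},
\[
\int_0^tP(\omega_s)\,ds=\int_{\{0<w<t\}}|\nabla w|\,dx\le t^{1/p}(Ct)^{1-1/p}\le Ct .
\]
There are thus $s_j\to0$ with $P(\omega_{s_j})\le C$. Since $|\Om\setminus\omega_{s_j}|\to0$, the lower semicontinuity of the perimeter concludes the proof.
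\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All sets in this proof are admissible and have unit measure. We write $\lambda(\Om)=(\lambda_1(\Om),\dots,\lambda_k(\Om))$. Let $B$ be a ball, and set $\Lambda:=C_0k^{p/N}\lambda_k(B)$. For every $\Om$ one of the following holds:
\begin{equation}\label{eq:cases}
\lambda_i(B)<\lambda_i(\Om)\ \text{ for all }i\le k,\qquad\text{or}\qquad\lambda_k(\Om)\le\Lambda .
\end{equation}
Indeed, the first holds if $\lambda_1(\Om)>\lambda_k(B)$, and otherwise the second holds by Theorem \ref{thm:ratio}.

We first prove existence, allowing $F$ to take the value $+\infty$. Let $(\Om_n)$ be a minimizing sequence. By \eqref{eq:cases}, after replacing some $\Om_n$ with $B$, we may assume that $\lambda_k(\Om_n)\le\Lambda$. By Corollary \ref{cor:surgery} we may also assume that all $\Om_n$ lie in a fixed cube. Along a subsequence $\lambda(\Om_n)\to\mu\in[c,\Lambda]^k$. The set $\Om^*$ given by Proposition \ref{prop:box} satisfies
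\[
F(\lambda(\Om^*))\le F(\mu)\le\liminf_{n\to\infty}F(\lambda(\Om_n)),
\]
so it solves \eqref{eq:main}.

Next we select a good solution. Define $F'(\mu):=\mu_1+\dots+\mu_k$ if $\mu_i\le\lambda_i(\Om^*)$ for all $i\le k$, and $F'(\mu):=+\infty$ otherwise. This function is lower semicontinuous and nondecreasing, so the corresponding problem has a solution $\Om$. The set $\Om$ is $k$-efficient, and it solves \eqref{eq:main} for $F$. By \eqref{eq:cases}, $\lambda_k(\Om)\le\Lambda$.

The set $\widetilde\Om$ of Corollary \ref{cor:surgery} has no larger eigenvalues than $\Om$, so it is again a $k$-efficient solution. Its diameter is bounded in terms of $N$, $p$ and $k$, and so is its perimeter, by Proposition \ref{prop:per}.

Finally, if $F$ increases strictly whenever all its variables do, then every solution is $k$-efficient. The last assertion follows from \eqref{eq:cases}, Corollary \ref{cor:surgery} and Proposition \ref{prop:per}.
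\end{proof}

\begin{remark}
A minimizer of $\lambda_k$ satisfies $\lambda_k(\Om)\le\lambda_k(B)\le Ck^{p/N}$. By Corollary \ref{cor:surgery}, $\lambda_k$ therefore has a minimizer of diameter at most $Ck^{1-1/N}\log(1+k)$.
\end{remark}

\section{Growth of the eigenvalues}\label{sec:ratio}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
By scaling we may assume that $\lambda_1(\Om)=1$. By \eqref{eq:sob} and H\"older's inequality,
\[
\int_{\{|x|>R\}}|u|^p\,dx\le C\,|\Om\setminus B_R|^{1/N}\|u\|_{W^{1,p}}^p\qquad\text{for }u\in W^{1,p}_0(\Om).
\]
Hence $W^{1,p}_0(\Om)$ embeds compactly in $L^p$, and $\Ray$ has a minimizer $u\ge0$ with $\|u\|_p=1$. Its Euler--Lagrange equation is $Su=u$. By Lemma \ref{le:moser}, the probability measure $\nu:=u^p\,dx$ has density at most $M=M(N,p)$.

Let $Q$ be a cube of the grid of side $\ell$, and let $3Q$ be the concentric cube of side $3\ell$. Take $\eta_Q$ with values in $[0,1]$, equal to $1$ on $Q$, vanishing outside the interior of $3Q$, and with $|\nabla\eta_Q|\le1/\ell$. Testing the equation with $\eta_Q^pu$ and using Young's inequality, we obtain the Caccioppoli inequality
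\[
\int\eta_Q^p|\nabla u|^p\,dx\le C\int\big(\eta_Q^p+|\nabla\eta_Q|^p\big)u^p\,dx .
\]
Therefore, if $\nu(Q)>0$,
\begin{equation}\label{eq:piece}
\Ray(\eta_Qu)\le C(1+\ell^{-p})\,\frac{\nu(3Q)}{\nu(Q)} .
\end{equation}

Call $Q$ \emph{good} if $\nu(3Q)<2\cdot3^N\nu(Q)$. Since $\sum_Q\nu(3Q)=3^N$, the cubes which are not good carry mass at most $1/2$. Each cube carries mass at most $M\ell^N$, so there are at least $1/(2M\ell^N)$ good cubes. We choose
\[
\ell^N=\frac1{2\cdot3^NMk},
\]
which gives at least $3^Nk$ good cubes. At least $k$ of them, say $Q_1,\dots,Q_k$, have indices in the same class of $\Z^N$ modulo $3$. The cubes $3Q_j$ then have disjoint interiors.

By (I3), the unit sphere of the span of $\eta_{Q_1}u,\dots,\eta_{Q_k}u$ belongs to $\Gamma_k(\Om)$. No two of these functions are nonzero at the same point, so \eqref{eq:piece} yields
\[
\lambda_k(\Om)\le\max_j\Ray(\eta_{Q_j}u)\le C(1+\ell^{-p})\le C_0k^{p/N}.\qedhere
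\]
\end{proof}

\appendix

\section{Two $L^\infty$ estimates}\label{app:bounds}

The arguments here are the classical ones of Moser and Stampacchia. We include them because the constants must not depend on the geometry of $\Om$.

Let $f\ge0$, $v=Sf$, $q\ge p$ and $v_L:=\min\{v,L\}$ for $L>0$. Testing \eqref{eq:S} with $v_L^{q-p+1}$ gives
\begin{equation}\label{eq:test}
\int\big|\nabla\big(v_L^{q/p}\big)\big|^p\,dx\le q^p\int f^{p-1}v_L^{q-p+1}\,dx .
\end{equation}

\begin{lemma}\label{le:moser}
If $\Om$ is admissible, $u\ge0$ and $Su=u$, then $\|u\|_\infty\le C\|u\|_p$.
\end{lemma}
\begin{proof}
Assume that $u\in L^q$. Apply the first inequality in \eqref{eq:sob} to $u_L^{q/p}$, use \eqref{eq:test} with $f=v=u$, and let $L\to\infty$. This gives $\|u\|_{\chi q}\le(Cq)^{1/q}\|u\|_q$. Now iterate with $q=p\chi^j$, $j\ge0$. The product of the constants converges.
\end{proof}

\begin{lemma}\label{le:smooth}
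There is $n=n(N,p)$ such that $\|S^nf\|_\infty\le C\|f\|_p$ for every admissible $\Om$ of unit measure and every $f\in L^p(\Om)$.
\end{lemma}
\begin{proof}
Since $|Sf|\le S|f|$, we may assume that $f\ge0$. Let $v=Sf$. As $|\Om|=1$, \eqref{eq:sob} gives $\|g\|_{\chi p}\le C\|\nabla g\|_p$ on $W^{1,p}_0(\Om)$. By \eqref{eq:test} and H\"older's inequality,
\[
\|v_L\|_{\chi q}^q\le Cq^p\|f\|_q^{p-1}\|v_L\|_{\chi q}^{q-p+1}.
\]
Thus $\|Sf\|_{\chi q}\le C(N,p,q)\|f\|_q$ for $q\ge p$. After finitely many steps we reach the exponent $s:=\max\{N,p\}$, and it remains to show that $\|Sf\|_\infty\le C\|f\|_s$.

For $t\ge0$ let $g=(v-t)_+$ and $\alpha(t)=|\{v>t\}|$. Testing \eqref{eq:S} with $g$ and using the second inequality in \eqref{eq:sob},
\[
\|g\|_p^p\le C\alpha(t)^{p/N}\big(\|f\|_s\,\alpha(t)^{1/p-1/s}\big)^{p-1}\|g\|_p .
\]
Hence $y(t):=\int(v-t)_+\,dx$ satisfies $y\le H\alpha^{1+\beta}$, where
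\[
H=C\|f\|_s,\qquad\beta=\frac p{N(p-1)}-\frac1s>0 .
\]
Since $y'=-\alpha$ a.e.\ and $y(0)\le H$, integrating this inequality shows that $y(t)=0$ for $t\ge H(1+\beta)/\beta$.
\end{proof}

\section{A Poincar\'e inequality on cubes which are not filled}\label{app:poinc}

For $p=2$ the next lemma is the inequality in \cite[Appendix C]{MMR}, and the proof is the same.

\begin{lemma}\label{le:poinc}
There is $C_P=C_P(N,p)$ with the following property. If $Q$ is a cube of side $\ell$, and $u\in W^{1,p}(\R^N)$ vanishes on a subset of $Q$ of measure at least $\ell^N/2$, then
\[
\int_Q|u|^p\,dx\le C_P\,\ell^p\int_Q|\nabla u|^p\,dx .
\]
\end{lemma}
\begin{proof}
Let $\bar u$ be the mean of $u$ on $Q$. Integrating over $Q\cap\{u=0\}$ gives $\frac12\ell^N|\bar u|^p\le\int_Q|u-\bar u|^p\,dx$. Hence
\[
\|u\|_{L^p(Q)}\le(1+2^{1/p})\|u-\bar u\|_{L^p(Q)},
\]
and the Poincar\'e--Wirtinger inequality concludes the proof.
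\end{proof}

\end{document}
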